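\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{complem}[thm]{Complement}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}
\newtheorem{notation}[thm]{Notation}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\sing}{\operatorname{Sing}}
\newcommand{\res}{\operatorname{Res}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\orb}{\mathrm{orb}}

\begin{document}

\title[Orbifold modifications]{Orbifold modifications via\\ symmetric differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Koll\'ar--Ou theorem on orbifold modifications of compact complex spaces, and remove its local triviality assumption.
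\end{abstract}

\maketitle

Call $x$ an {\it orbifold point} of a reduced complex space $X$ if the germ $(X,x)$ is isomorphic to $(\CC^n/G,0)$ for a finite group $G\subset \GL_n(\CC)$. These points form an open set $X^{\orb}$, which contains the smooth locus $X^{\sm}$. If $X^{\orb}=X$, then $X$ is an {\it orbifold.}

\begin{thm}\label{main.thm}
Every compact, reduced complex space $X$ admits a projective, bimeromorphic morphism $\pi:Y\to X$ from an orbifold $Y$, which is an isomorphism over $X^{\orb}$.
\end{thm}

\begin{complem}\label{main.compl}
One can choose $\pi$ such that biholomorphisms between open subsets of $X$ lift to their preimages in $Y$, and such that $-D$ is $\pi$-ample for some effective, $\pi$-exceptional Cartier divisor $D$.
\end{complem}

Koll\'ar and Ou \cite[Thm.1, Compl.2]{KO} prove these statements with $X^{\orb}$ replaced by its subset $X^{\sm}\cup S^\circ$, where $S^\circ\subset\sing X$ is a Zariski open set along which $X$ is a locally trivial orbifold. They leave the general case open. Earlier, Ou \cite{Ou} used the minimal model program to treat quotient singularities in codimension 2. For projective $X$, Theorem~\ref{main.thm} is a result of Xu \cite[Sec.3]{LT}, proved by applying geometric invariant theory to the orbifold frame bundle.

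From \cite{KO} we take the plan of resolving local Galois covers functorially and patching the quotients. The difficulty is to find covers that are smooth over the orbifold points and compatible on overlaps. For this, \cite{KO} builds tubular neighborhoods using equisingularity and the {\L}ojasiewicz inequality, separates the components of $\sing X$ by constrained resolutions, and selects characteristic subgroups of fundamental groups. We replace these steps by the blow-up of one explicit ideal.

As in Xu's proof, the underlying fact is that the local groups act faithfully on the tangent spaces. Our covers are higher rank analogs of index one covers. The idea of obtaining a smooth cover of an orbifold by cutting down a bundle over it appears in the work of Kresch and Vistoli \cite{KV}. Here is the simplest case.

\begin{exmp}\label{a1.exmp}
On the smooth locus of $X=\CC^2_{u,v}/\pm1$ we have the symmetric differentials $\omega_1=du^2$ and $\omega_2=dv^2$. The equations $\omega_1(\xi)=\omega_2(\xi)=1$ have 4 solutions $\xi=\pm\partial_u\pm\partial_v$ in each tangent space. The group $\pm1$ permutes them freely, so the resulting 4-sheeted cover of $X^{\sm}$ consists of 2 copies of $\CC^2\setminus\{0\}$. Thus $(\omega_1,\omega_2)$ recovers the orbifold chart. Unlike orbifold charts, symmetric differentials are available near every point of a normal space.
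\end{exmp}

\begin{say}[Plan of the proof]
An $n$-tuple $\omega$ of symmetric differentials defines a cover as in (\ref{a1.exmp}), unramified wherever its discriminant is nonzero (Section~\ref{sec.1}). We blow up the ideal of all discriminants; this does not change $X^{\orb}$. Locally on the blow-up, a single discriminant generates the ideal. The corresponding cover is smooth over $X^{\orb}$, and it is locally independent of $\omega$, since any 2 choices are joined by a path (Section~\ref{sec.2}). It remains to resolve the covers and take quotients (Section~\ref{sec.3}).
\end{say}

\begin{say}[Standard results]\label{std.say}
We use the following.

\medskip
\ref{std.say}.1 (Finite quotients \cite{Car, Pri})
The quotient of a complex manifold by a finite group is a normal complex space and an orbifold. An orbifold point $x$ has arbitrarily small neighborhoods $B/G_x$, where $B\subset\CC^n$ is a ball and $G_x$ is a finite linear group without pseudo-reflections. The preimage $B^\circ\subset B$ of the smooth locus is the set where $G_x$ acts freely, and its complement has codimension $\geq 2$. In particular, $G_x$ is the local fundamental group of $X^{\sm}$ at $x$.

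\medskip
\ref{std.say}.2 (Grauert--Remmert extension \cite[XII.5.3--4]{SGA1})
Let $U$ be normal and $U^\circ$ the complement of a nowhere dense, closed analytic subset. Every finite, unramified cover of $U^\circ$ extends to a finite morphism $Z\to U$, where $Z$ is normal and the preimage of $U^\circ$ is dense. Isomorphisms between such covers extend uniquely.

\medskip
\ref{std.say}.3 (Canonical resolution \cite[Thm.1.6 and Sec.13]{BM})
Let $Z$ be a relatively compact, open subset of a reduced complex space. There is a resolution $r:\tilde Z\to Z$ by finitely many blow-ups, defined over a neighborhood of the closure of $Z$, whose centers lie over the singular locus. Every biholomorphism between open subsets of $Z$ lifts through the whole sequence, preserving the centers.

A suitable positive combination of the pulled-back exceptional divisors is therefore an effective divisor $A$ lying over $\sing Z$, such that $-A$ is $r$-ample and all these lifts preserve $A$.
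\end{say}

\begin{notation}\label{red.not}
Normalization is finite, is an isomorphism over $X^{\orb}$, and commutes with biholomorphisms. We can treat each dimension separately, and normal curves are smooth. So from now on $X$ is compact, normal and of pure dimension $n\geq2$, though possibly disconnected.

By \cite{Gie, Loj}, $X$ has a finite triangulation with $\sing X$ as a subcomplex. The local fundamental group of $X^{\sm}$ is constant along each open simplex, so the orders $|G_x|$ are bounded. Fix $m\geq 2$ divisible by $|G_x|$ for every $x\in X^{\orb}$. Set $d:=m^n$, and let $\Gamma$ be the symmetric group on $d$ letters.
\end{notation}

\section{Discriminants}\label{sec.1}

Let $V$ be an $n$-dimensional vector space. We view an $n$-tuple $F=(F_1,\dots,F_n)$ of degree $m$ forms as a map $V\to\CC^n$. We call $F$ {\it nondegenerate} if $F^{-1}(0)=\{0\}$ and $\one:=(1,\dots,1)$ is a regular value.

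\begin{lem}\label{forms.lem}
With this notation, the following hold.
\begin{enumerate}
\item For some $e>0$ there is a $\GL(V)$-equivariant polynomial map
$$
\Delta:(S^mV^*)^{\oplus n}\to(\wedge^nV^*)^{\otimes e}
$$
such that $F$ is nondegenerate iff $\Delta(F)\neq0$.
\item The sets $F^{-1}(\one)$ form an unramified, $d$-sheeted cover of $(\Delta\neq 0)$.
\item If $G\subset\GL(V)$ has order dividing $m$, then there is a nondegenerate, $G$-invariant $F$.
\item If $F$ is nondegenerate, $g\in\GL(V)$ satisfies $F\circ g=F$, and $g$ fixes a point of $F^{-1}(\one)$, then $g=1$.
\end{enumerate}
\end{lem}

Proof. Recall that the resultant $\res(f_1,\dots,f_n)$ of forms of degrees $d_i\geq 1$ in $n$ variables vanishes iff they have a common zero $v\neq0$. It is homogeneous of degree $d_1\cdots d_{n-1}$ in $f_n$, and a linear substitution $g$ multiplies it by $(\det g)^{d_1\cdots d_n}$; see \cite{Jou}. Choose coordinates $z_i$ on $V$, let $J_F$ be the Jacobian determinant of $F$, and set
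$$
\Delta(F):=\res(F_1-F_n,\dots,F_{n-1}-F_n,J_F)\cdot(z_1\wedge\cdots\wedge z_n)^{\otimes e},
$$
where $e:=m^{n-1}\bigl(n(m-1)+1\bigr)$. Since $J_{F\circ g}=\det g\cdot (J_F\circ g)$, this is independent of the coordinates.

Now $\Delta(F)=0$ iff there is a $v\neq0$ with $F(v)\in\CC\cdot\one$ and $J_F(v)=0$. After scaling $v$, either $F(v)=\one$ or $F(v)=0$. In the latter case $J_F(v)=0$ is automatic, by Euler's identity $dF_v(v)=mF(v)$. This proves (1).

On $(\Delta\neq0)$ we have $|F(v)|\geq c|v|^m$, with $c>0$ locally uniform in $F$. So the projection from $\{(F,v):F(v)=\one\}$ is proper over $(\Delta\neq 0)$. It is a local biholomorphism there by the implicit function theorem, and has degree $m^n$ by B\'ezout's theorem. This is (2).

For (3) we use the classical orbit products. Given $v\neq0$, pick a linear form $\ell$ with no zeros on the orbit $Gv$. Then $\prod_{g\in G}(\ell\circ g)^{m/|G|}$ is an invariant form of degree $m$ that is nonzero at $v$. Hence $n$ general invariant forms $F_i$ of degree $m$ have no common zero in ${\mathbb P}^{n-1}$. By Sard's theorem $F$ has a regular value $(c_1,\dots,c_n)$ with all $c_i\neq0$. Replace $F_i$ by $F_i/c_i$.

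In (4), $F$ is injective near the fixed point. So $g$ is the identity near that point, hence everywhere. \qed

\begin{defn}\label{P.defn}
Let $M$ be an $n$-dimensional complex manifold and $\omega$ a section of $(S^m\Omega_M)^{\oplus n}$. Applying $\Delta$ on each tangent space gives a section $\Delta(\omega)$ of $K_M^{\otimes e}$. If it has no zeros, set
$$
P(\omega):=\bigl\{(x;\xi_1,\dots,\xi_d):\ x\in M,\ \omega_x^{-1}(\one)=\{\xi_1,\dots,\xi_d\}\subset T_xM\bigr\}.
$$
By (\ref{forms.lem}.2), $P(\omega)\to M$ is a principal $\Gamma$-bundle. It need not be connected.
\end{defn}

\section{Local covers}\label{sec.2}

\begin{say}[The discriminant ideal]
Let $\cE$ be the double dual of the coherent sheaf
$$
(S^m\Omega_X)^{\oplus n}\oplus(\wedge^nT_X)^{\otimes e}.
$$
As $X$ is normal, a section of $\cE$ over an open set $N$ is the same as a pair $s=(\omega,\theta)$ on $N^{\sm}$, where $\omega$ is as in (\ref{P.defn}) and $\theta$ is a section of $K^{\otimes(-e)}$. The function
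$$
\delta(s):=\Delta(\omega)\cdot\theta
$$
is holomorphic on $N^{\sm}$, so it extends to $N$. Let $I\subset\cO_X$ be the ideal sheaf generated by $\delta(s)$ for all local sections $s$ of $\cE$.
\end{say}

\begin{lem}\label{ideal.lem}
$I$ is coherent, and $I=\cO_X$ on $X^{\orb}$.
\end{lem}

Proof. Let $s_1,\dots,s_k$ generate $\cE$ over $N$. Since $\delta$ is a polynomial map on each fiber over $N^{\sm}$, there are finitely many $c_\alpha\in\cO(N)$ such that
$$
\delta(t_1s_1+\cdots+t_ks_k)=\textstyle\sum_\alpha c_\alpha t^\alpha
$$
for all local holomorphic functions $t_i$. By interpolation, each $c_\alpha$ is a linear combination of the values of the left side at constant $t$. Thus the $c_\alpha$ generate $I|_N$.

Next let $x\in X^{\orb}$, with a neighborhood $B/G_x$ as in (\ref{std.say}.1). By (\ref{forms.lem}.3) there is a $G_x$-invariant $\omega$ on $B$ with constant coefficients and $\Delta(\omega)\neq0$. The invariant pair $\bigl(\omega,\Delta(\omega)^{-1}\bigr)$ descends to $B^\circ/G_x$, giving a section $s$ of $\cE$ with $\delta(s)=1$. \qed

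\begin{defn}\label{chart.defn}
Let $p:X'\to X$ be the normalized blow-up of $I$, and write $I\cdot\cO_{X'}=\cO_{X'}(-E)$. By (\ref{ideal.lem}), $p$ is an isomorphism over $X^{\orb}$, so we view $X^{\sm}\subset X^{\orb}$ as open subsets of $X'\setminus E$. For $U\subset X'$ open, set $U^\circ:=U\cap X^{\sm}$.

A {\it chart} $(U,s)$ consists of an open set $U\subset X'$ and a section $s=(\omega,\theta)$ of $\cE$ on a neighborhood of $p(U)$, such that $p^*\delta(s)$ generates $\cO_{X'}(-E)$ on $U$. Charts cover $X'$, because any generating set of a principal ideal in a local ring contains a generator.

For a chart, $\Delta(\omega)$ has no zeros on $U^\circ$. By (\ref{std.say}.2), $P(\omega)\to U^\circ$ extends to a finite, normal cover
$$
Z(U,s)\to U
$$
with a $\Gamma$-action. Since $U$ is normal, $Z(U,s)/\Gamma=U$.
\end{defn}

\begin{prop}\label{cover.prop}
These covers have the following properties.
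\begin{enumerate}
\item $Z(U,s)$ is smooth over $U\cap X^{\orb}$.
\item Given charts $(U_0,s_0)$ and $(U_1,s_1)$, every $x\in U_0\cap U_1$ has a neighborhood $W$ over which the covers $Z(U_0,s_0)$ and $Z(U_1,s_1)$ are $\Gamma$-equivariantly isomorphic.
\end{enumerate}
\end{prop}

Proof. For (1), take $q:B\to B/G\subset U\cap X^{\orb}$ as in (\ref{std.say}.1). By Hartogs' theorem, $q^*s$ extends from $B^\circ$ to a $G$-invariant pair $(\omega_B,\theta_B)$ on $B$. The function $\Delta(\omega_B)\cdot\theta_B=q^*\delta(s)$ has no zeros, so $\Delta(\omega_B)$ has none. Thus $P(\omega_B)\to B$ is an unramified cover, and $G$ acts on it through its action on tangent vectors. This action is free by (\ref{forms.lem}.4). Hence $P(\omega_B)/G$ is a manifold. It is finite over $B/G$ and contains $P(\omega)|_{B^\circ/G}$ as a dense, open subset. By (\ref{std.say}.2), it is the restriction of $Z(U,s)$ to $B/G$.

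For (2), set $s_t=(\omega_t,\theta_t):=(1-t)s_0+ts_1$ for $t\in\CC$. Then $\delta(s_t)$ is a polynomial in $t$. Its values are sections of $I$, hence so are its coefficients. Therefore
$$
h(t,\cdot):=p^*\delta(s_t)/p^*\delta(s_0)
$$
is a polynomial in $t$ whose coefficients are holomorphic on $U_0\cap U_1$. Since both $(U_i,s_i)$ are charts, $h(t,x)$ is nonzero at $t=0$ and $t=1$. Choose a path $\gamma:[0,1]\to\CC$ from $0$ to $1$ that avoids its finitely many roots. By compactness of $[0,1]$, there is a neighborhood $W$ of $x$ such that $h$ has no zeros on $\gamma([0,1])\times W$.

Then $\Delta(\omega_{\gamma(\tau)})$ has no zeros on $W^\circ$ for every $\tau\in[0,1]$. By (\ref{forms.lem}.2), the $P(\omega_{\gamma(\tau)})$ form a principal $\Gamma$-bundle over $[0,1]\times W^\circ$. Lifting the paths $[0,1]\times\{w\}$ gives an equivariant isomorphism of the covering spaces $P(\omega_0)$ and $P(\omega_1)$ over $W^\circ$. It is automatically holomorphic, and extends over $W$ by (\ref{std.say}.2). \qed

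\section{Resolving and patching}\label{sec.3}

\begin{say}[Construction of $Y$]\label{patch.say}
Cover $X'$ by finitely many charts $(U_i,s_i)$, each relatively compact in a larger chart. Set $Z_i:=Z(U_i,s_i)$, and apply (\ref{std.say}.3) to the disjoint union $Z:=\coprod Z_i$. We get $r:\coprod\tilde Z_i\to Z$ and a divisor $A$. Lifts of biholomorphisms to a modification are unique, so $\Gamma$ acts on each $\tilde Z_i$, preserving $A$. The quotient
$$
Y_i:=\tilde Z_i/\Gamma\to Z_i/\Gamma=U_i
$$
is an orbifold, proper and bimeromorphic over $U_i$. By (\ref{cover.prop}.1), this map is an isomorphism over $U_i\cap X^{\orb}$.

If $f$ is an equation of $A$ near a $\Gamma$-orbit, then $\prod_{g\in\Gamma}g^*f$ is an invariant equation of $|\Gamma|\cdot A$. So $|\Gamma|\cdot A$ descends to a unique effective Cartier divisor $A_i$ on $Y_i$.

The isomorphisms $Z_i|_W\cong Z_j|_W$ of (\ref{cover.prop}.2) are equivariant biholomorphisms between open subsets of $Z$. They lift to the resolution, and then descend to isomorphisms
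$$
(Y_i,A_i)|_W\cong(Y_j,A_j)|_W
$$
over $W$. Each of these is the identity on the dense, open subset $W^\circ$. Hence they agree on overlaps and satisfy the cocycle condition. The $(Y_i,A_i)$ thus glue to an orbifold $Y$, with a proper, bimeromorphic morphism $\rho:Y\to X'$ and an effective Cartier divisor $A_Y$. The composite $\pi:=p\circ\rho$ is an isomorphism over $X^{\orb}$.
\end{say}

\begin{say}[Projectivity and functoriality]
Relative ampleness can be checked on fibers, and ampleness can be checked after a finite, surjective pull-back. Each fiber of $\tilde Z_i\to U_i$ is a finite, disjoint union of fibers of $r$, and maps finitely onto the fiber of $\rho$. So $-A_Y$ is $\rho$-ample. Since $-E$ is $p$-ample and $X$ is compact, the negative of
$$
D:=A_Y+k\rho^*E
$$
is $\pi$-ample for $k\gg0$. Thus $\pi$ is projective, which proves Theorem~\ref{main.thm}. The effective divisor $D$ lies over $\sing X$, which has codimension $\geq2$, so $D$ is exceptional.

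Finally, a biholomorphism $\phi$ between open subsets of $X$ preserves $\cE$, $\delta$ and $I$. So it lifts to $X'$, and takes charts to charts. By (\ref{cover.prop}.2), this lift is locally covered by equivariant biholomorphisms between open subsets of $Z$. As in (\ref{patch.say}), these induce local lifts of $\phi$ to $Y$, which glue by uniqueness. This proves Complement~\ref{main.compl}. \qed
\end{say}

\end{document}
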